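\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title[Limiting distributions of affine processes]{Necessary and sufficient conditions for the existence of limiting distributions of affine processes}
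\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the conservative affine processes on $\Rp^m\times\R^n$ that converge in law to a limit not depending on the starting point. No moment, irreducibility or subcriticality assumption is made. The criterion consists of two algebraic stability conditions and $m+1$ one-dimensional integral tests. We also determine when an arbitrary conservative affine process on this state space has a stationary distribution. In particular, the log-moment condition of Jin, Kremer and R\"udiger is always necessary.
\end{abstract}

\maketitle

\section{Introduction}

An affine process on $D=\Rp^m\times\R^n$ is a Markov process $X$ whose transition law has the form
\[
\E_x\big[\e^{\ip{u}{X_t}}\big]=\e^{\phi(t,u)+\ip{x}{\psi(t,u)}},\qquad u\in\ii\R^{m+n}.
\]
Duffie, Filipovi\'c and Schachermayer \cite{DFS} described these processes by a set of admissible parameters. Among the parameters are a drift matrix, a state-independent jump measure $\nu$, and state-dependent jump measures $\mu_1,\dots,\mu_m$. The class contains the OU-type processes ($m=0$), the continuous-state branching processes with immigration (CBI processes, $n=0$), and many models of mathematical finance.

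We call $X$ \emph{ergodic} if there is a probability measure $\pi$ on $D$ such that the law of $X_t$ converges weakly to $\pi$ for every starting point. Which parameters give an ergodic process? The following is known.
\begin{itemize}
\item An OU-type process with a stable drift matrix is ergodic if and only if
\begin{equation}\label{eq:log}
\int_{\{|\xi|>1\}}\log|\xi|\,\nu(\dd\xi)<\infty;
\end{equation}
this is due to Sato and Yamazato \cite{SY}.
\item A critical or subcritical one-dimensional CBI process with branching mechanism $\Psi\not\equiv0$ and immigration mechanism $\Phi$ is ergodic if and only if $\int_0^1\Phi(\lambda)/\Psi(\lambda)\,\dd\lambda<\infty$; see Pinsky \cite{Pin} and Li \cite[Theorem 3.20]{Li}. For Galton--Watson processes with immigration there are criteria by Foster and Williamson \cite{FW} and, with several types, by Kaplan \cite{Kap} and Sz\H{u}cs \cite{Sz}.
\item For general $m$ and $n$, Jin, Kremer and R\"udiger \cite{JKR} proved ergodicity under three assumptions: the large jumps of each $\mu_i$ have a first moment, the compensated drift matrix is stable, and \eqref{eq:log} holds. This extended work on diffusions \cite{GK} and on a two-factor model \cite{BDLP}. They left open whether \eqref{eq:log} is necessary. Friesen, Jin and R\"udiger \cite{FJR} studied Wasserstein convergence under the same assumptions, and convergence in total variation is known under further ones; see, e.g., \cite{CL,MSV}.
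\item In higher dimensions, the necessity of \eqref{eq:log} was shown by Friesen, Jin, Kremer and R\"udiger \cite[Section 2]{FJKR} for certain subcritical processes without diffusion on positive semidefinite matrices. Horton et al.\ \cite{HKMPR} showed it for subcritical non-local superprocesses with second moments and Perron--Frobenius behavior.
\end{itemize}

We answer the question for all conservative affine processes on $D$ (Theorem \ref{thm:main}). The nonnegative components may be critical and reducible, and the jump measures may have arbitrarily heavy tails. To our knowledge the criterion is new already for CBI processes with two types. It shows that the stability of the drift matrix assumed in \cite{JKR} is not necessary, and that without moment conditions on the $\mu_i$ the log-moment condition is not sufficient. Theorem \ref{thm:stat} then drops the requirement that the limit be independent of the starting point and characterizes the existence of a stationary distribution. It implies that \eqref{eq:log} is necessary whatever the other parameters are.

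Section \ref{sec:prelim} contains the definitions, the results and two examples. Section \ref{sec:psi} studies $\psi(t,u)$ for large $t$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:stat} in Section \ref{sec:stat}.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notation}
Let $d=m+n$, $I=\{1,\dots,m\}$, $J=\{m+1,\dots,d\}$ and
\[
\U=\{u\in\mathbb{C}^d:\re u_I\le0,\ \re u_J=0\}.
\]
Index sets used as subscripts denote subvectors and submatrices. We write $x=(y,z)$ and $X=(Y,Z)$ for the $I$- and $J$-components. The pairing $\ip{\cdot}{\cdot}$ is bilinear, $|\cdot|$ is the Euclidean norm, $e_k$ is the $k$th unit vector, and $\one=(1,\dots,1)$. Inequalities between vectors hold componentwise, and $v\gg0$ means that all components of $v$ are positive. The real $n\times n$ matrices whose eigenvalues all have negative real part form the set $\mathbb{M}_n^-$. We use the truncation $\chi_k(\xi)=(-1)\vee(\xi_k\wedge1)$. The constant $C$ may change from line to line. Statements about $Y$ are void if $m=0$, and those about $Z$ are void if $n=0$.

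\subsection{Affine processes on the canonical state space}
A stochastically continuous, time-homogeneous Markov process on $D$ with transition kernel $p_t$ is \emph{affine} if
\begin{equation}\label{eq:affine}
\int_D\e^{\ip{u}{\xi}}p_t(x,\dd\xi)=\e^{\phi(t,u)+\ip{x}{\psi(t,u)}},\qquad t\ge0,\ x\in D,\ u\in\U,
\end{equation}
for some functions $\phi$ and $\psi$. It is \emph{conservative} if $p_t(x,D)=1$ for all $t$ and $x$.

\begin{defn}\label{def:adm}
Parameters $(a,\alpha,b,\beta,\nu,\mu)$ are \emph{admissible} if
\begin{enumerate}
\item[(i)] $a,\alpha_1,\dots,\alpha_m$ are symmetric positive semidefinite $d\times d$ matrices with $a_{II}=0$, and $\alpha_{i,kl}=0$ if $k$ or $l$ lies in $I\setminus\{i\}$;
\item[(ii)] $b\in D$, and $\beta\in\R^{d\times d}$ satisfies $\beta_{IJ}=0$ and $\beta_{ki}\ge0$ for distinct $k,i\in I$;
\item[(iii)] $\nu,\mu_1,\dots,\mu_m$ are Borel measures on $D\setminus\{0\}$ with
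\[
\int\Big(\sum_{k\in I}\chi_k+|\chi_J|^2\Big)\dd\nu<\infty,\qquad
\int\Big(\sum_{k\in I\setminus\{i\}}\chi_k+\chi_i^2+|\chi_J|^2\Big)\dd\mu_i<\infty.
\]
\end{enumerate}
\end{defn}

This is \cite[Definition 2.6]{DFS} without killing. Unlike \cite{JKR}, we assume nothing about the large jumps of $\mu_i$. For $u\in\U$ and $i\in I$ put
\begin{align*}
F(u)&=\ip{u}{au}+\ip{b}{u}+\int\big(\e^{\ip{u}{\xi}}-1-\ip{u_J}{\chi_J(\xi)}\big)\nu(\dd\xi),\\
R_i(u)&=\ip{u}{\alpha_iu}+\sum_{k=1}^d\beta_{ki}u_k+\int\big(\e^{\ip{u}{\xi}}-1-u_i\chi_i(\xi)-\ip{u_J}{\chi_J(\xi)}\big)\mu_i(\dd\xi),
\end{align*}
and $R_J(u)=\beta_{JJ}^\top u_J$. The \emph{symbol} is $q(x,u)=F(u)+\ip{x}{R(u)}$. For fixed $x\in D$, the function $\theta\mapsto q(x,\ii\theta)$ is a L\'evy--Khintchine exponent with L\'evy measure $\nu+\sum_iy_i\mu_i$. We use the following results from \cite[Theorems 2.7 and 2.12, Section 6]{DFS} and \cite[Theorem 5.1]{KST}.

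\begin{thm}\label{thm:DFS}
Every admissible parameter set determines an affine Feller process, possibly explosive, and every conservative affine process arises in this way. The functions $\phi$ and $\psi$ are jointly continuous, $\psi$ takes values in $\U$, and
\[
\phi(t,u)=\int_0^tF(\psi(s,u))\,\dd s,\qquad\psi(t,u)=u+\int_0^tR(\psi(s,u))\,\dd s.
\]
In particular $\psi_J(t,u)=\e^{t\beta_{JJ}^\top}u_J$. Moreover,
\begin{equation}\label{eq:flow}
\phi(t+s,u)=\phi(t,u)+\phi(s,\psi(t,u)),\qquad\psi(t+s,u)=\psi(s,\psi(t,u)).
\end{equation}
If the process is conservative, its law $\Pp_x$ is the unique law of a $D$-valued semimartingale $X$ with $X_0=x$ whose differential characteristics at time $t$ are the L\'evy triplet of $q(X_{t-},\ii\,\cdot)$.
\end{thm}

From now on $X$ is a conservative affine process, so that $\phi(t,0)=0$ and $\psi(t,0)=0$. By It\^o's formula, for $u\in\U$,
\begin{equation}\label{eq:mart}
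\e^{\ip{u}{X_t}}-\int_0^tq(X_s,u)\e^{\ip{u}{X_s}}\dd s\quad\text{is a local martingale.}
\end{equation}
As in \cite{JKR}, we also use the process obtained by setting $a=0$, $b=0$ and $\nu=0$. Its laws are denoted by $\Pp^0_x$. It has the same $\psi$ and has $\phi=0$, so it is conservative too.

\subsection{Main results}
We replace the real-valued components by one extra nonnegative type, labelled $0$, which records their large jumps. Let $\hat I=\{0\}\cup I$ and
\[
\hat\xi=\big(|\xi_J|1_{\{|\xi_J|>1\}},\,\xi_I\big)\in\Rp^{\hat I},\qquad\xi\in D.
\]
For $v\in\Rp^{\hat I}$ and $i\in I$ define
\begin{equation}\label{eq:mech}
\begin{aligned}
\Phi(v)&=v_0+\ip{b_I}{v_I}+\int\big(1-\e^{-\ip{v}{\hat\xi}}\big)\nu(\dd\xi),\\
\Psi_i(v)&=\alpha_{i,ii}v_i^2-v_0-\sum_{k\in I}\beta_{ki}v_k+\int\big(\e^{-\ip{v}{\hat\xi}}-1+v_i\chi_i(\xi)\big)\mu_i(\dd\xi),\\
\Psi_0(v)&=v_0.
\end{aligned}
\end{equation}
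Setting $v_0=0$ gives the immigration and branching mechanisms of the CBI process $Y$, namely
\[
\Phi^Y(v_I)=\Phi(0,v_I)=-F(-v_I,0),\qquad\Psi^Y(v_I)=\Psi_I(0,v_I)=R_I(-v_I,0).
\]
Our first condition is
\begin{equation}\tag{S}\label{S}
v\ge0\ \text{ and }\ \Psi(v)\le0\quad\Longrightarrow\quad v=0.
\end{equation}
It holds for $\Psi$ if and only if it holds for $\Psi^Y$. We call $X$ \emph{stable} if \eqref{S} holds and $\beta_{JJ}\in\mathbb{M}_n^-$.

Assume \eqref{S}. By Lemma \ref{lem:comp} below, for each $k\in\hat I$ and $\lambda>0$ the system
\begin{equation}\label{eq:curve}
v_k=\lambda,\qquad\Psi_i(v)=0\quad\text{for all }i\ne k
\end{equation}
has exactly one solution $v=\gamma^k(\lambda)\ge0$, and $\Psi_k(\gamma^k(\lambda))>0$. Our second condition is that
\begin{equation}\tag{T}\label{T}
\int_0^1Q_k(\lambda)\,\dd\lambda<\infty\quad\text{for every }k\in\hat I,\qquad\text{where }Q_k(\lambda)=\frac{\Phi(\gamma^k(\lambda))}{\Psi_k(\gamma^k(\lambda))}.
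\end{equation}
Thus one eliminates all types but $k$ and applies Pinsky's test to what remains. For $k\in I$ we have $\gamma_0^k=0$, so these $m$ tests involve only $(\Phi^Y,\Psi^Y)$.

\begin{thm}\label{thm:main}
Let $X$ be a conservative affine process on $\Rp^m\times\R^n$.
\begin{enumerate}
\item[(a)] $X$ is ergodic if and only if $\beta_{JJ}\in\mathbb{M}_n^-$ and \eqref{S} and \eqref{T} hold. In that case the limit $\pi$ attracts every initial distribution, it is the only stationary distribution, and
\begin{equation}\label{eq:pi}
\int_D\e^{\ip{u}{x}}\pi(\dd x)=\exp\Big\{\int_0^\infty F(\psi(s,u))\,\dd s\Big\},\qquad u\in\U,
\end{equation}
where the integral on the right converges absolutely.
\item[(b)] If $X$ is stable and \eqref{T} fails, then $|X_t|\to\infty$ in probability for every initial distribution.
\end{enumerate}
\end{thm}

Under a weak moment assumption the test for $k=0$ can be replaced by \eqref{eq:log}.

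\begin{cor}\label{cor:moment}
Suppose that $\int_{\{|\xi_J|>1\}}|\xi_J|^\varepsilon\mu_i(\dd\xi)<\infty$ for some $\varepsilon>0$ and all $i\in I$.
\begin{enumerate}
\item[(a)] $X$ is ergodic if and only if it is stable, \eqref{eq:log} holds, and $\int_0^1Q_k(\lambda)\,\dd\lambda<\infty$ for all $k\in I$.
\item[(b)] Suppose also that $\int_{\{|\xi|>1\}}|\xi_I|\mu_i(\dd\xi)<\infty$ for all $i\in I$, that $\beta_{JJ}\in\mathbb{M}_n^-$, and that the matrix
\[
\tilde\beta_{ki}=\beta_{ki}+\int\big(\xi_k-\delta_{ki}\chi_i(\xi)\big)\mu_i(\dd\xi),\qquad k,i\in I,
\]
lies in $\mathbb{M}_m^-$. Then $X$ is ergodic if \eqref{eq:log} holds, and $|X_t|\to\infty$ in probability otherwise.
\end{enumerate}
\end{cor}

Part (b) with $\varepsilon=1$ is the main theorem of \cite{JKR} together with its converse. The next two examples lie outside that setting.

\begin{exmp}
Let $n=0$, $\Phi^Y(v)=v_1^\rho$ and $\Psi_i^Y(v)=v_i^{\sigma_i}-v_{i+1}$, where $0<\rho\le1$, $1\le\sigma_i\le2$ and $v_{m+1}:=0$. Each type feeds the next one, and type $i$ is critical if $\sigma_i>1$. Condition \eqref{S} holds, and $Q_k(\lambda)=\lambda^{\rho/(\sigma_1\cdots\sigma_{k-1})-\sigma_k}$ for $k\in I$. Hence $X$ is ergodic if and only if
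\[
\rho>\max_{1\le k\le m}\sigma_1\cdots\sigma_{k-1}(\sigma_k-1).
\]
\end{exmp}

\begin{exmp}
Let $m=n=1$, $a=\alpha_1=0$, $b=0$ and $\beta=-\mathrm{Id}$. Let $\nu$ be the measure on $(0,\infty)\times\{0\}$ for which $\Phi^Y(v)=v^\rho$, where $0<\rho<1$. Let $\mu_1$ be the probability measure on $\{0\}\times(\e,\infty)$ with $\mu_1(\xi_2>r)=(\log r)^{-\sigma}$ for $r\ge\e$, where $\sigma>0$. Then $Q_1(\lambda)=\lambda^{\rho-1}$ and
\[
\gamma_1^0(\lambda)=\lambda+\int(1-\e^{-\lambda\xi_2})\mu_1(\dd\xi)\sim(\log(1/\lambda))^{-\sigma},\qquad\lambda\downarrow0.
\]
So $Q_0(\lambda)\sim\lambda^{-1}(\log(1/\lambda))^{-\rho\sigma}$, and $X$ is ergodic if and only if $\rho\sigma>1$. For $1<\sigma\le1/\rho$ both $\nu$ and $\mu_1$ have a log-moment and $Y$ is ergodic, yet $|X_t|\to\infty$ in probability.
\end{exmp}

A process that is not stable may still have a stationary distribution. To say when, write $\R^n=W_-\oplus W_+$, where $W_-$ and $W_+$ are the spectral subspaces of $\beta_{JJ}$ for the eigenvalues with negative and with nonnegative real part. Let $\Pi_\pm$ be the corresponding projections. A \emph{section} is a set
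\[
L=\{(y,z)\in D:\ y_{I\setminus K}=y^*,\ \Pi_+z=Ay_K+z^*\},
\]
where $K\subset I$, $y^*\in\Rp^{I\setminus K}$, $z^*\in W_+$, and $A:\R^K\to W_+$ is linear. The linear map $\varpi(y,z)=(y_K,\Pi_-z)$ sends $L$ bijectively onto $D'=\Rp^K\times W_-$. After a choice of basis in $W_-$ this is a canonical state space, possibly a single point. Let $\iota:D'\to L$ be the inverse map, and put
\[
q'(x',u')=q(\iota x',\varpi^\top u').
\]
This is the symbol of an admissible parameter set on $D'$, which we call the \emph{reduced parameters}. Indeed, with $u=\varpi^\top u'$, its constant part is $F(u)+\sum_{i\in I\setminus K}y_i^*R_i(u)$, so the frozen types act as extra immigration. Its linear part consists of $R_i(u)$, $i\in K$, and of the restriction of $\beta_{JJ}$ to $W_-$.

\begin{thm}\label{thm:stat}
For a conservative affine process $X$ on $\Rp^m\times\R^n$ the following are equivalent.
\begin{enumerate}
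\item[(i)] $X$ has a stationary distribution.
\item[(ii)] For at least one $x\in D$, $p_t(x,\cdot)$ converges weakly to a probability measure as $t\to\infty$.
\item[(iii)] There is a section $L$ whose reduced parameters satisfy \eqref{S} and \eqref{T}, and such that
\begin{equation}\label{eq:inv}
q(x,\ii\theta)=0\quad\text{for all $x\in L$ and all $\theta\in\R^d$ orthogonal to $L-L$.}
\end{equation}
\end{enumerate}
Each of these statements implies \eqref{eq:log}.
\end{thm}

The proof of Theorem \ref{thm:main} has three steps. The main one is a pointwise inequality (Lemma \ref{lem:key}). It bounds the integral of $\Phi$ along the flow $\dot V=-\Psi(V)$ from both sides by the integrals in \eqref{T}, and it replaces the linearization at the origin used in \cite{JKR}. Next, a probabilistic estimate bounds the complex function $\psi$ by the real flow $V$, which gives sufficiency. For necessity we must exclude cancellations in $Z$. We do this with a maximal inequality of Ottaviani type.

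\section{Large time behavior of the function $\psi(t,u)$}\label{sec:psi}

\subsection{The real Riccati flow}
In this subsection $E$ is a finite set, and $(\Phi,\Psi)$ is any pair of functions on $\Rp^E$ of the form
\begin{align*}
\Phi(v)&=\ip{\bar b}{v}+\int\big(1-\e^{-\ip{v}{\eta}}\big)\bar\nu(\dd\eta),\\
\Psi_i(v)&=\bar\alpha_iv_i^2-\sum_{k\in E}\bar\beta_{ki}v_k+\int\big(\e^{-\ip{v}{\eta}}-1+v_i\chi_i(\eta)\big)\bar\mu_i(\dd\eta),\qquad i\in E,
\end{align*}
with parameters admissible for the state space $\Rp^E$. Both \eqref{eq:mech} and $(\Phi^Y,\Psi^Y)$ are of this form. We assume \eqref{S} throughout the subsection.

These functions are continuous, vanish at $0$, and are smooth on $\{v\gg0\}$. The function $\Phi$ is nondecreasing and subadditive. Each $\Psi_i$ is convex, and it is nonincreasing in $v_k$ for $k\ne i$. It is also superadditive, because
\[
\Psi_i(v+v')-\Psi_i(v)-\Psi_i(v')=2\bar\alpha_iv_iv_i'+\int\big(1-\e^{-\ip{v}{\eta}}\big)\big(1-\e^{-\ip{v'}{\eta}}\big)\bar\mu_i(\dd\eta)\ge0.
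\]

The first lemma is a comparison principle of the kind known for M-functions \cite{Rh}. The inverse of a multitype branching mechanism, and its role in the extinction problem, were studied by Chaumont and Marolleau \cite{CM1,CM2}.

\begin{lem}\label{lem:comp}
\begin{enumerate}
\item[(i)] Let $u,v\ge0$. If for every $i$ either $u_i\le v_i$ or $\Psi_i(u)\le\Psi_i(v)$, then $u\le v$.
\item[(ii)] For every $r>0$ there is $p\gg0$ with $\Psi(p)=r\one$.
\item[(iii)] For $k\in E$ and $\lambda>0$, the system \eqref{eq:curve} has a unique solution $\gamma^k(\lambda)\ge0$. It is continuous in $\lambda$, and $\Psi_k(\gamma^k(\lambda))>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $h=(u-v)^+$. If $h_i=0$, then $\Psi_i(h)\le\Psi_i(0)=0$. If $h_i>0$, then $v+h\ge u$ with equality in coordinate $i$, and so
\[
\Psi_i(h)\le\Psi_i(v+h)-\Psi_i(v)\le\Psi_i(u)-\Psi_i(v)\le0.
\]
Hence $h=0$ by \eqref{S}.

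(ii) By \eqref{S}, $\max_i\Psi_i$ has a positive minimum $\delta$ on $\{v\ge0:|v|=1\}$. Convexity gives $\max_i\Psi_i(v)\ge\delta|v|$ for $|v|\ge1$. So the nonempty set $\{v\ge0:\Psi(v)\le r\one\}$ is compact. Let $p$ maximize $\sum_iv_i$ on it. If $\Psi_i(p)<r$, we could increase $p_i$ slightly without leaving the set. Thus $\Psi(p)=r\one$. Since $p_i=0$ would give $\Psi_i(p)\le0$, we have $p\gg0$.

(iii) Take $p$ from (ii) and $s\ge1$ with $sp_k\ge\lambda$. Then $\Psi(sp)\ge s\Psi(p)\ge0$. By (i), every point of the set $\{v\ge0:v_k\le\lambda,\ \Psi_i(v)\le0\text{ for }i\ne k\}$ is at most $sp$. As in (ii), a maximizer of $\sum_iv_i$ on this compact set solves \eqref{eq:curve}. Uniqueness follows from (i), and continuity from uniqueness and local boundedness. The last claim is a consequence of \eqref{S}.
\end{proof}

Define $Q_k$, $k\in E$, as in \eqref{T}. These functions are continuous on $(0,\infty)$.

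\begin{lem}\label{lem:key}
If $v\gg0$ and $\Psi(v)\ge0$, then
\[
\max_{k\in E}\Psi_k(v)Q_k(v_k)\le\Phi(v)\le\sum_{k\in E}\Psi_k(v)Q_k(v_k).
\]
\end{lem}

\begin{proof}
Put $u^k=\gamma^k(v_k)$ and $\theta_k=\Psi_k(v)/\Psi_k(u^k)\ge0$, so that $\Psi_k(v)Q_k(v_k)=\theta_k\Phi(u^k)$. By Lemma \ref{lem:comp}(i) we have $u^k\le v$, with equality in coordinate $k$. Hence $\Phi(u^k)\le\Phi(v)$ and $\theta_k\le1$. This proves the first inequality.

For the second we linearize along the chord from $0$ to $v$. Let $g(s)=(1-\e^{-s})/s$, and define linear maps on $\R^E$ by
\begin{align*}
\Phi^*(u)&=\ip{\bar b}{u}+\int\ip{u}{\eta}\,g(\ip{v}{\eta})\,\bar\nu(\dd\eta),\\
\Psi_i^*(u)&=\bar\alpha_iv_iu_i-\sum_k\bar\beta_{ki}u_k+\int\big(u_i\chi_i(\eta)-\ip{u}{\eta}\,g(\ip{v}{\eta})\big)\bar\mu_i(\dd\eta).
\end{align*}
The integrals converge. Indeed, the integrands are bounded because $v\gg0$, and near $0$ they are $O(|\eta|)$ and $O(\eta_i^2+\sum_{k\ne i}\eta_k)$, respectively. The coefficients of $\Phi^*$ are nonnegative, and the off-diagonal coefficients of $\Psi^*$ are nonpositive. Since $g$ is decreasing,
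\begin{equation}\label{eq:chord}
\Phi^*(u)\le\Phi(u)\quad\text{and}\quad\Psi^*(u)\ge\Psi(u)\qquad\text{for }0\le u\le v,
\end{equation}
with equality at $u=v$.

Let $w=\sum_k\theta_ku^k$. Only the $k$th component of $\Psi(u^k)$ is nonzero, so
\[
\Psi^*(w)\ge\sum_k\theta_k\Psi(u^k)=\Psi(v)=\Psi^*(v).
\]
Let $h=(v-w)^+$, so that $0\le h\le v$. If $h_i=0$, then $\Psi_i^*(h)\le0$. If $h_i>0$, then $\Psi_i^*(h)\le\Psi_i^*(v-w)\le0$. By \eqref{eq:chord} we get $\Psi(h)\le0$, and \eqref{S} gives $h=0$. Thus $v\le w$, and
\[
\Phi(v)=\Phi^*(v)\le\Phi^*(w)=\sum_k\theta_k\Phi^*(u^k)\le\sum_k\theta_k\Phi(u^k).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:flow}
Let $p\gg0$ with $\Psi(p)\ge0$. The equation $\dot V_t=-\Psi(V_t)$, $V_0=p$, has a unique global solution in $\{v\gg0\}$. It decreases to $0$, and for some $\kappa>0$,
\begin{equation}\label{eq:lower}
V_t\ge\e^{-\kappa t}p,\qquad\Psi(V_t)\ge\e^{-\kappa t}\Psi(p),\qquad t\ge0.
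\end{equation}
Moreover,
\begin{equation}\label{eq:twosided}
\max_{k\in E}\int_0^{p_k}Q_k(\lambda)\,\dd\lambda\le\int_0^\infty\Phi(V_t)\,\dd t\le\sum_{k\in E}\int_0^{p_k}Q_k(\lambda)\,\dd\lambda.
\end{equation}
\end{prop}

\begin{proof}
On the maximal interval of existence, $f_t=\Psi(V_t)$ solves the linear equation $\dot f_t=-D\Psi(V_t)f_t$, whose matrix has nonnegative off-diagonal entries. Hence $f_t\ge0$ and $V$ is nonincreasing. By monotonicity and convexity there is $\kappa>0$ such that, for $0\ll v\le p$,
\[
\Psi_i(v)\le\Psi_i(v_ie_i)\le\kappa v_i,\qquad\partial_i\Psi_i(v)\le\Psi_i(v+e_i)-\Psi_i(v)\le\kappa.
\]
Therefore $\dot V\ge-\kappa V$ and $\dot f\ge-\kappa f$. This gives \eqref{eq:lower} and global existence. The limit of $V_t$ is a zero of $\Psi$, so it is $0$. Finally, the substitution $\lambda=V_{t,k}$ gives
\[
\int_0^\infty\Psi_k(V_t)Q_k(V_{t,k})\,\dd t=\int_0^{p_k}Q_k(\lambda)\,\dd\lambda,
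\]
and \eqref{eq:twosided} follows from Lemma \ref{lem:key}.
\end{proof}

\begin{rem}\label{rem:cons}
Let $V$ be such a solution for $\Psi^Y$. By uniqueness, $\psi(t,(-V_r,0))=(-V_{r+t},0)$, so
\begin{equation}\label{eq:LY}
\int_D\e^{-\ip{V_r}{\xi_I}}p_t(x,\dd\xi)=\exp\Big\{-\int_r^{r+t}\Phi^Y(V_s)\,\dd s-\ip{y}{V_{r+t}}\Big\}.
\end{equation}
This formula does not use conservativeness, and its right side tends to $1$ as $r\to\infty$. Hence admissible parameters satisfying \eqref{S} always define a conservative process.
\end{rem}

\subsection{Domination of $\psi$ by the real flow}
We return to the pair \eqref{eq:mech} and assume \eqref{S}. For $c>0$ let $\Psi^c$ be obtained from $\Psi$ by replacing $\Psi_0(v)$ with $cv_0$. This does not affect \eqref{S} or the curves $\gamma^k$, and it divides $Q_0$ by $c$. Fix $p\gg0$ with $\Psi^c(p)=\one$, and let $V^c$ solve $\dot V=-\Psi^c(V)$, $V_0=p$. Then $V^c_{t,0}=p_0\e^{-ct}$, and \eqref{eq:twosided} shows that, for every $c>0$,
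\begin{equation}\label{eq:Tequiv}
\eqref{T}\quad\Longleftrightarrow\quad\int_0^\infty\Phi(V_t^c)\,\dd t<\infty.
\end{equation}
Define $\hat X=(H,Y)$, where
\begin{equation}\label{eq:H}
H_t=\int_0^t\e^{-c(t-s)}\Big(1+\sum_{i\in I}Y_{s,i}\Big)\dd s+\sum_{s\le t}\e^{-c(t-s)}|\Delta Z_s|1_{\{|\Delta Z_s|>1\}}.
\end{equation}
Under $\Pp_x^0$ we omit the summand $1$ in the first integral.

\begin{lem}\label{lem:laplace}
For $x=(y,z)\in D$ and $t\ge0$,
\[
\E_x\big[\e^{-\ip{p}{\hat X_t}}\big]=\e^{-\int_0^t\Phi(V_s^c)\dd s-\ip{y}{V^c_{t,I}}},\qquad\E^0_x\big[\e^{-\ip{p}{\hat X_t}}\big]=\e^{-\ip{y}{V^c_{t,I}}}.
\]
\end{lem}

\begin{proof}
When $X$ jumps by $\xi$, the process $\hat X$ jumps by $\hat\xi$. The drift of $H$ is $1+\sum_iY_i-cH$. So by It\^o's formula, for $v\ge0$, the process $\e^{-\ip{v}{\hat X_s}}$ has drift $\e^{-\ip{v}{\hat X_s}}(\ip{\hat X_s}{\Psi^c(v)}-\Phi(v))$. It follows that
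\[
\exp\Big\{-\ip{V^c_{t-s}}{\hat X_s}-\int_0^{t-s}\Phi(V_r^c)\,\dd r\Big\},\qquad0\le s\le t,
\]
is a bounded local martingale. Comparing its expectations at $s=0$ and $s=t$ gives the first formula. Under $\Pp_x^0$ the same argument applies with $\Phi=0$.
\end{proof}

\begin{prop}\label{prop:psi}
Let $X$ be stable, and choose $c>0$ with $\|\e^{t\beta_{JJ}}\|\le C\e^{-ct}$ for all $t\ge0$. For every $r>0$ there is a constant $C_r$ such that, for $t\ge0$, $i\in I$ and $u\in\U$ with $|u|\le r$,
\[
|\psi_i(t,u)|\le C_rV^c_{t,i},\qquad|\psi_J(t,u)|\le C_rV^c_{t,0},\qquad|F(\psi(t,u))|\le C_r\Phi(V_t^c).
\]
In particular, $\psi(t,u)\to0$ locally uniformly in $u$ as $t\to\infty$.
\end{prop}

\begin{proof}
The bound on $\psi_J$ is immediate. To bound $\psi_i$, we work under $\Pp^0_{(y,0)}$. There
\[
\dd Z_s=(\beta_{JJ}Z_s+BY_s)\,\dd s+\dd N_s+\dd S_s,
\]
where $B$ is a constant matrix and $S$ is the sum of the jumps of $Z$ of size greater than $1$. The process $N$ is a locally square integrable martingale with $\dd\operatorname{tr}\langle N\rangle_s\le C|Y_s|\,\dd s$.

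Fix $t$, and put $M_s=\int_0^s\e^{(t-s')\beta_{JJ}}\dd N_{s'}$ and $\Gamma_s=\operatorname{tr}\langle M\rangle_s$ for $s\le t$. Variation of constants and \eqref{eq:H} give
\[
|Z_t-M_t|\le CH_t,\qquad\Gamma_t\le CH_t.
\]
The process $\Gamma$ is continuous. If we stop $M$ when $\Gamma$ reaches $1$, we obtain a centered martingale with second moment at most $\E^0[1\wedge\Gamma_t]$. Since $u_J$ is imaginary, Taylor's formula yields
\[
\big|\E^0\big[\e^{\ip{u_J}{M_t}}\big]-1\big|\le2\,\Pp^0(\Gamma_t\ge1)+\tfrac12r^2\,\E^0[1\wedge\Gamma_t].
\]
We also have $|\e^{\ip{u}{X_t}}-\e^{\ip{u_J}{M_t}}|\le2\wedge r(|Y_t|+|Z_t-M_t|)$. Together with Lemma \ref{lem:laplace}, these estimates give
\[
\big|\e^{\ip{y}{\psi_I(t,u)}}-1\big|\le C_r\E^0\big[1\wedge|\hat X_t|\big]\le C_r\E^0\big[1-\e^{-\ip{p}{\hat X_t}}\big]\le C_r\ip{y}{V^c_{t,I}},
\]
where $C_r$ does not depend on $y$ or $t$. Take $y=\delta e_i$, divide by $\delta$, and let $\delta\downarrow0$. This proves the bound on $\psi_i$.

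Now write $\tilde u=\psi(t,u)$ and $v=V_t^c\le p$. The first two bounds give
\[
|\ip{\tilde u}{a\tilde u}|+|\ip{b}{\tilde u}|\le C_r\big(v_0+\ip{b_I}{v_I}\big).
\]
For $|\xi_J|\le1$ the integrand of $F(\tilde u)$ is at most $|\e^{\ip{\tilde u_I}{\xi_I}}-1|+\frac12|\tilde u_J|^2|\xi_J|^2$ in modulus. For $|\xi_J|>1$ it is at most $|\e^{\ip{\tilde u}{\xi}}-1|+|\tilde u_J||\chi_J(\xi)|$, and there $|\chi_J(\xi)|\ge1$. In both cases it is bounded by
\[
C_r\big(1-\e^{-\ip{v}{\hat\xi}}+v_0|\chi_J(\xi)|^2\big).
\]
Integration against $\nu$ gives $|F(\tilde u)|\le C_r\Phi(v)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first prove the necessity of the conditions in Theorem \ref{thm:main}.

\begin{lem}\label{lem:stable}
If $X$ is ergodic, then it is stable.
\end{lem}

\begin{proof}
The transform of $\pi$ does not vanish for small $u\in\U$. For such $u$, dividing \eqref{eq:affine} by its value at $x=0$ shows that $\e^{\ip{x}{\psi(t,u)}}\to1$ for every $x\in D$.

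Take $x=(0,z)$ and $u=(0,\ii\theta)$. Then $\exp\{\ii\ip{\e^{t\beta_{JJ}}z}{\theta}\}\to1$ for small $\theta$, and hence for all $\theta$. By L\'evy's continuity theorem, $\e^{t\beta_{JJ}}z\to0$. Thus $\beta_{JJ}\in\mathbb{M}_n^-$.

Taking $u=(-v,0)$ with a small $v\gg0$, we see that $Y_t\to0$ in $\Pp_x^0$-probability. Let $h\ge0$ with $\Psi^Y(h)\le0$. By \eqref{eq:mart}, $\e^{-\ip{h}{Y_t}}$ is a bounded supermartingale under $\Pp_x^0$. Letting $t\to\infty$ gives $1\le\e^{-\ip{h}{y}}$ for every $y\ge0$, so $h=0$.
\end{proof}

The next proof uses a classical fact \cite[Theorem 4.17]{Kal}: the partial sums of independent symmetric real random variables either converge almost surely or tend to infinity in modulus in probability.

\begin{lem}\label{lem:tight}
Let $X$ be stable. If $|X_t|$ does not tend to infinity in $\Pp_0$-probability, then the family $(p_t(0,\cdot))_{t\ge0}$ is tight.
\end{lem}

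\begin{proof}
Choose $t_j\uparrow\infty$ and $M,\delta>0$ with $\Pp_0(|X_{t_j}|\le M)\ge\delta$. Formula \eqref{eq:LY} with $x=0$ and $r=0$ shows that $\int_0^\infty\Phi^Y(V_s)\,\dd s<\infty$. The same formula then gives $\inf_t\E_0[\e^{-\ip{V_r}{Y_t}}]\to1$ as $r\to\infty$. Hence $(Y_t)$ is tight.

By \eqref{eq:flow},
\[
p_{s+t}(0,\cdot)=p_s(0,\cdot)*\int_Dp_t(0,\dd x)\,\Pp_x^0(X_s\in\cdot).
\]
So the symmetrizations of the laws $p_{t_j}(0,\cdot)$ are the laws of the partial sums of independent symmetric vectors. Each gives mass at least $\delta^2$ to the ball of radius $2M$. By the fact quoted above, applied to each coordinate, these sums converge. Their characteristic functions are $\exp\{2\re\phi(t_j,\ii\theta)\}$. Since $\re F\le0$ on $\U$, the function $\re\phi(t,\ii\theta)$ is nonincreasing in $t$. Therefore $\exp\{2\re\phi(t,\ii\theta)\}$ is bounded below by the limiting characteristic function for every $t$, and the symmetrizations of all the $p_t(0,\cdot)$ form a tight family. If $\zeta_t$ is a vector of medians of the coordinates of $Z_t$, it follows that $(Z_t-\zeta_t)$ is tight.

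By \eqref{eq:affine}, the conditional law of $Z_{t+1}-\e^{\beta_{JJ}}Z_t$ given $X_t$ is the law of $Z_1$ under $\Pp_{(Y_t,0)}$. This law depends continuously on $Y_t$, so $(Z_{t+1}-\e^{\beta_{JJ}}Z_t)$ is tight. Consequently $\zeta_{t+1}-\e^{\beta_{JJ}}\zeta_t$ is bounded. Since $\zeta$ is bounded on $[0,1]$ and $\beta_{JJ}\in\mathbb{M}_n^-$, the function $\zeta$ is bounded. Thus $(Z_t)$ is tight.
\end{proof}

The following lemma says that $X$ cannot return from far away faster than exponentially.

\begin{lem}\label{lem:return}
Let $X$ be stable, and suppose that $\Pp_0(|X_t|>M)\le1/20$ for all $t\ge0$, where $M>0$. Then there are $C_0,\kappa>0$ such that
\[
\Pp_x(|X_t|>M)\ge1/10\qquad\text{whenever }|x|\ge C_0\e^{\kappa t}.
\]
\end{lem}

\begin{proof}
Suppose that $\Pp_x(|X_t|>M)<1/10$, and let $\delta=1/(10M)$. For $u\in\U$ with $|u|\le\delta$, both $\E_x[\e^{\ip{u}{X_t}}]$ and $\E_0[\e^{\ip{u}{X_t}}]$ lie within $3/10$ of $1$. Their quotient $\e^{\ip{x}{\psi(t,u)}}$ therefore lies within $6/7$ of $1$. By continuity in $u$, the number $\ip{x}{\psi(t,u)}$ is the principal logarithm of this quotient, so
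\begin{equation}\label{eq:two}
|\ip{x}{\psi(t,u)}|\le\log7<2.
\end{equation}
Let $V$ be as in Remark \ref{rem:cons}, and fix $r$ with $|V_r|\le\delta$. With $u=(-V_r,0)$, \eqref{eq:two} and \eqref{eq:lower} give $|y|\le C\e^{\kappa_1t}$ for some $\kappa_1>0$. With $u=(0,\ii\theta)$ and $|\theta|\le\delta$, \eqref{eq:two} and Proposition \ref{prop:psi} give
\[
|\ip{\e^{t\beta_{JJ}}z}{\theta}|\le2+|y|\,|\psi_I(t,u)|\le C\e^{\kappa_1t}.
\]
Hence $|z|\le C\|\e^{-t\beta_{JJ}}\|\e^{\kappa_1t}$. The constants do not depend on $x$ or $t$, so $|x|<C_0\e^{\kappa t}$ for suitable $C_0$ and $\kappa$.
\end{proof}

\begin{prop}\label{prop:nec}
If $X$ is stable and $(p_t(0,\cdot))_{t\ge0}$ is tight, then \eqref{T} holds.
\end{prop}

\begin{proof}
Take $M$, $C_0$ and $\kappa$ as in Lemma \ref{lem:return}. Fix $t>0$ and let
\[
\tau=\inf\{s\ge0:|X_s|>C_0\e^{\kappa(t-s)}\}.
\]
By the strong Markov property, $1/20\ge\Pp_0(|X_t|>M)\ge\Pp_0(\tau\le t)/10$. Thus $\Pp_0(\tau>t)\ge1/2$.

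Define $H$ by \eqref{eq:H} with $c=2\kappa+1$. On $\{\tau>t\}$ we have $|X_s|\le C_0\e^{\kappa(t-s)}$ and $|\Delta Z_s|\le2C_0\e^{\kappa(t-s)}$ for all $s\le t$. Jumps of $Z$ of size greater than $1$ occur with intensity at most $C(1+|Y_s|)$. The compensation formula therefore gives
\begin{align*}
\E_0[H_t;\,\tau>t]&\le C\,\E_0\Big[\int_0^{t\wedge\tau}\e^{(\kappa-c)(t-s)}(1+|Y_s|)\,\dd s\Big]\\
&\le C\int_0^t\e^{(2\kappa-c)(t-s)}\dd s\le C.
\end{align*}
Also $|Y_t|\le C_0$ on $\{\tau>t\}$. By Markov's inequality there is $C_1$, independent of $t$, with $\Pp_0(|\hat X_t|\le C_1)\ge1/4$. Lemma \ref{lem:laplace} now shows that $\int_0^t\Phi(V_s^c)\,\dd s$ is bounded in $t$. By \eqref{eq:Tequiv}, this is \eqref{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be stable and have initial distribution $\varrho$. Then
\begin{equation}\label{eq:rho}
\E_\varrho\big[\e^{\ip{u}{X_t}}\big]=\e^{\phi(t,u)}\int_D\e^{\ip{x}{\psi(t,u)}}\varrho(\dd x),
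\end{equation}
and the integral tends to $1$ by Proposition \ref{prop:psi}. So $X_t$ is distributed as the sum of a vector with law $p_t(0,\cdot)$ and a vector that tends to $0$ in probability. If $|X_t|$ does not tend to infinity in $\Pp_\varrho$-probability, the same is therefore true under $\Pp_0$. Lemma \ref{lem:tight} and Proposition \ref{prop:nec} then give \eqref{T}. This proves (b). Together with Lemma \ref{lem:stable}, it also proves the necessity in (a).

Conversely, let $X$ be stable and assume \eqref{T}. By Proposition \ref{prop:psi} and \eqref{eq:Tequiv}, the function $s\mapsto F(\psi(s,u))$ has an integrable majorant, locally uniformly in $u$. Hence $\phi(t,u)$ converges to $\int_0^\infty F(\psi(s,u))\,\dd s$, and this limit is continuous in $u$. By \eqref{eq:rho} and L\'evy's continuity theorem, the law of $X_t$ converges for every $\varrho$ to a probability measure $\pi$ satisfying \eqref{eq:pi}. The semigroup preserves bounded continuous functions, so $\pi$ is stationary. Taking for $\varrho$ any stationary distribution shows that $\varrho=\pi$.
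\end{proof}

\begin{lem}\label{lem:log}
Conditions \eqref{S} and \eqref{T} together imply \eqref{eq:log}.
\end{lem}

\begin{proof}
We have $\gamma^k(\lambda)\ge\lambda e_k$, with equality in coordinate $k$. Hence $\Phi(\gamma^k(\lambda))\ge\Phi(\lambda e_k)$, and by convexity
\begin{equation}\label{eq:Psiup}
\Psi_k(\gamma^k(\lambda))\le\Psi_k(\lambda e_k)\le C\lambda,\qquad0<\lambda\le1.
\end{equation}
So \eqref{T} implies
\begin{equation}\label{eq:log2}
\int_0^1\Phi(\lambda e_k)\,\frac{\dd\lambda}{\lambda}<\infty\qquad\text{for all }k\in\hat I.
\end{equation}
Since $\int_0^1(1-\e^{-\lambda s})\lambda^{-1}\dd\lambda$ is comparable to $\log(1+s)$ for $s\ge0$, condition \eqref{eq:log2} is equivalent to \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moment}]
(a) Necessity follows from Theorem \ref{thm:main} and Lemma \ref{lem:log}. For sufficiency we must show that $Q_0$ is integrable on $(0,1]$. We may assume that $\varepsilon\le1$. Let $0<\lambda\le1$ and write $\gamma^0(\lambda)=(\lambda,w)$. Since $\Psi_i(\lambda,w)=0$ for $i\in I$,
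\[
\Psi_i^Y(w)=\lambda+\int\e^{-\ip{w}{\xi_I}}\big(1-\e^{-\lambda\hat\xi_0}\big)\mu_i(\dd\xi)\le C_2\lambda^\varepsilon
\]
for a constant $C_2$. Let $V$ be the flow of $\Psi^Y$ started at the point $p$ with $\Psi^Y(p)=C_2\one$. By \eqref{eq:lower} and Lemma \ref{lem:comp}(i), we have $w\le V_{t(\lambda)}$, where $t(\lambda)=\varepsilon\kappa^{-1}\log(1/\lambda)$. The subadditivity of $\Phi$ gives
\[
\int_0^1Q_0(\lambda)\,\dd\lambda\le\int_0^1\Phi(\lambda e_0)\,\frac{\dd\lambda}{\lambda}+\frac{\kappa}{\varepsilon}\int_0^\infty\Phi^Y(V_t)\,\dd t.
\]
The first term is finite by \eqref{eq:log2}. The second is finite by \eqref{eq:twosided} and the tests for $k\in I$.

(b) We have $\Psi^Y(v)\ge-\tilde\beta^\top v$, and the matrix $(-\tilde\beta^\top)^{-1}=\int_0^\infty\e^{t\tilde\beta^\top}\dd t$ has nonnegative entries. Thus $v\le(-\tilde\beta^\top)^{-1}\Psi^Y(v)$ for $v\ge0$, which implies \eqref{S}. For $k\in I$ it also gives $\gamma_I^k(\lambda)\le C\Psi_k(\gamma^k(\lambda))\one$. In particular $\Psi_k(\gamma^k(\lambda))\ge\lambda/C$, and by \eqref{eq:Psiup} we have $\gamma_I^k(\lambda)\le C\lambda\one$ for $\lambda\le1$. Hence $Q_k(\lambda)\le C\Phi^Y(C\lambda\one)/\lambda$, which is integrable on $(0,1]$ under \eqref{eq:log}. In that case $X$ is ergodic by (a). If \eqref{eq:log} fails, apply Lemma \ref{lem:log} and Theorem \ref{thm:main}(b).
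\end{proof}

\section{Stationary distributions without stability}\label{sec:stat}

We begin by showing that \eqref{eq:inv} confines the process to the section.

\begin{lem}\label{lem:section}
Let $L$ be a section satisfying \eqref{eq:inv} whose reduced parameters satisfy \eqref{S}. Let $X'$ be the affine process with these parameters, started at $x'\in D'$. Then $\iota X'$ has law $\Pp_{\iota x'}$. The same holds if, in the definition of a section, the pair $(W_-,W_+)$ is replaced by $(\R^n,\{0\})$.
\end{lem}

\begin{proof}
By Remark \ref{rem:cons}, $X'$ is conservative. Let $\iota_0$ be the linear part of $\iota$. Its range is the span of $L-L$, and $\varpi\iota_0$ is the identity. So for $\theta\in\R^d$ the vector $\theta-\varpi^\top\iota_0^\top\theta$ is orthogonal to $L-L$. For $x\in L$, condition \eqref{eq:inv} says that the infinitely divisible law with exponent $q(x,\ii\,\cdot)$ is carried by the span of $L-L$. Therefore
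\[
q(x,\ii\theta)=q(x,\ii\varpi^\top\iota_0^\top\theta)=q'(\varpi x,\ii\iota_0^\top\theta),\qquad x\in L.
\]
At $x=\iota X'_{t-}$, the right side is the exponent of the differential characteristics of $\iota X'$. The claim follows from the uniqueness statement in Theorem \ref{thm:DFS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Assume (iii). The reduced process is ergodic by Theorem \ref{thm:main}, so Lemma \ref{lem:section} gives (ii). Moreover, $\nu$ is carried by the span of $L-L$, on which $\varpi$ is injective, and the image of $\nu$ under $\varpi$ is dominated by the reduced state-independent jump measure. Hence \eqref{eq:log} follows from Lemma \ref{lem:log}. Next, (ii) implies (i), because the semigroup preserves bounded continuous functions.

It remains to derive (iii) from (i). Let $\pi$ be stationary. It suffices to find a section $L$ that is invariant, in the sense that $p_t(x,L)=1$ for all $x\in L$ and $t\ge0$, and whose reduced parameters satisfy \eqref{S} and \eqref{T}. Indeed, \eqref{eq:inv} then follows by differentiating \eqref{eq:affine} at $t=0$.

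\emph{Step 1: reduction of the nonnegative components.} The set $\mathcal{Z}=\{v\ge0:\Psi^Y(v)\le0\}$ is convex. So it contains a vector $v$ whose support $G\subset I$ contains the supports of all its elements. For $i\notin G$ we have $\Psi_i^Y(v)=0$, since otherwise $v+\delta e_i\in\mathcal{Z}$ for small $\delta>0$. This means that
\begin{equation}\label{eq:nofeed}
\beta_{ki}=0\quad\text{and}\quad\mu_i(\xi_k\ne0)=0\qquad\text{for }k\in G,\ i\in I\setminus G.
\end{equation}

By \eqref{eq:mart}, $M_t=\e^{-\ip{v}{Y_t}}$ is a bounded supermartingale under $\Pp_\pi$. Its law does not depend on $t$, so it is a martingale. Thus $\Phi^Y(v)=0$, which gives $b_G=0$, and $\E_\pi[(M_t-M_0)^2]=\E_\pi[M_t^2]-\E_\pi[M_0^2]=0$. Hence $\ip{v}{Y_t}$ is constant in $t$. The jumps of $Y$ are nonnegative, and the continuous martingale parts of its coordinates are orthogonal. It follows that $Y_G$ has neither jumps nor a martingale part. In view of \eqref{eq:nofeed}, $Y_G$ is a bounded nonnegative solution of $\dot Y_G=\beta_{GG}Y_G$.

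Such a solution converges. Indeed, its support $S$ is the same at all positive times, and it solves the equation with matrix $\beta_{SS}$. The matrices $\e^{t\beta_{SS}}$ are nonnegative and are bounded on a strictly positive vector, so they are bounded. For large $\kappa$ the matrix $\beta_{SS}+\kappa\,\mathrm{Id}$ is nonnegative. Its spectral radius is then an eigenvalue, by the Perron--Frobenius theorem, and so is at most $\kappa$. Thus $0$ is the only possible eigenvalue of $\beta_{SS}$ on the imaginary axis, and the bounded semigroup $\e^{t\beta_{SS}}$ converges.

Being stationary and convergent, $Y_G$ is constant in time. Almost every conditional law of $\pi$ given $y_G$ is therefore stationary, and we may assume that $y_G$ is $\pi$-a.s.\ constant. Let
\[
K=\{i\in I\setminus G:\pi(y_i>0)>0\}.
\]
Then $\pi$ is carried by $L_1=\{x\in D:y_{I\setminus K}=y^*\}$ for some $y^*$. For $\pi$-almost every $x$ the process stays in $L_1$, and so $q(x,u)=0$ for all $u\in\U$ supported in $I\setminus K$. For $k\in I\setminus(G\cup K)$ and $u=-e_k$ this reads
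\[
-\Phi^Y(e_k)+\sum_{i\ne k}y_i\Psi_i^Y(e_k)=0.
\]
All terms are nonpositive, so $\Psi_i^Y(e_k)=0$ for $i\in K$. Together with \eqref{eq:nofeed}, this shows that $R_i(\ii\theta)=0$ whenever $i\in K$ and $\theta$ is supported in $I\setminus K$. For such $\theta$, the function $q(\cdot,\ii\theta)$ is therefore constant on $L_1$, and hence zero there. So $L_1$ satisfies \eqref{eq:inv}.

The reduced parameters of $L_1$ satisfy \eqref{S}. Indeed, if $v'\in\Rp^K$ and $\Psi_K^Y(v',0)\le0$, then $(v',0)\in\mathcal{Z}$, and $v'=0$ because $K\cap G=\emptyset$. By Lemma \ref{lem:section} we may replace $X$ by the affine process $(Y_K,Z)$. An invariant section of the latter gives an invariant section of $X$ with the same reduced parameters. From now on we therefore assume that \eqref{S} holds and that $\pi(y_i>0)>0$ for all $i\in I$.

\emph{Step 2: the directions without noise.} The process $Y$ is stable and has a stationary distribution, so it is ergodic by Theorem \ref{thm:main}. In particular, $\Pp_0(Y_{t,i}>0)>0$ for all $i\in I$ and all large $t$. Let $N_t$ be the space of all $\theta\in\R^d$ for which $\ip{\theta}{X_t}$ is $\Pp_0$-a.s.\ constant. Since $\re\phi(t,u)$ is nonincreasing in $t$, these spaces decrease, and so they eventually equal some space $N$. Fix a large $t_0$, and put
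\[
\Lambda(u)=-\re\phi(t_0,u),\qquad\Delta(u)=\operatorname{dist}(u,\ii N),\qquad u\in\U.
\]
The function $\Lambda$ is continuous, nonnegative, and invariant under translations by $\ii N$. If $\Lambda(u)=0$, then $\re u=0$ by the choice of $t_0$. The set $\{\theta:\Lambda(\ii\theta)=0\}$ is a closed subgroup of $\R^d$ whose largest subspace is $N$, so it is discrete modulo $N$. By compactness modulo $\ii N$, there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
\inf\{\Lambda(u):r\le\Delta(u)\le\delta\}>0\qquad\text{for every }r\in(0,\delta].
\end{equation}

Let $\hat\pi(u)=\int\e^{\ip{u}{x}}\pi(\dd x)$. Stationarity gives $|\hat\pi(u)|\le\e^{\re\phi(t,u)}$. So if $\hat\pi(u)\ne0$, then
\[
\Lambda(\psi(t,u))=\re\phi(t,u)-\re\phi(t+t_0,u)
\]
is at most $-\log|\hat\pi(u)|$, and it tends to $0$ as $t\to\infty$. By \eqref{eq:gap}, for small $u$ the path $\psi(\cdot,u)$ cannot reach the set $\{\Delta=\delta\}$, and $\Delta(\psi(t,u))\to0$.

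Let $N_J=\{\theta_J:\theta\in N\}$. Taking $u=(0,\ii w)$, we get $\operatorname{dist}(\e^{t\beta_{JJ}^\top}w,N_J)\to0$ for small $w$, and hence for all $w\in\R^n$. Therefore $\e^{t\beta_{JJ}}z\to0$ for every $z$ orthogonal to $N_J$. We conclude that
\begin{equation}\label{eq:NJ}
W_-^\perp\subset N_J.
\end{equation}
Note that $W_-^\perp$ is the spectral subspace of $\beta_{JJ}^\top$ for the eigenvalues with nonnegative real part, and that it is in duality with $W_+$.

\emph{Step 3: construction of the section.} For $\theta\in N$ we have $\re\phi(t,\ii\theta)=0$, and hence $\Lambda(\psi(t,\ii\theta))=0$, for all $t$. By \eqref{eq:gap} and continuity in $t$, $\psi(t,\ii\theta)\in\ii N$. Thus \eqref{eq:affine} has modulus $1$ on $\ii N$, and $\ip{\theta}{X_t}$ is $\Pp_x$-a.s.\ constant for all $\theta\in N$ and $x\in D$. It follows that $\phi(t,\ii\theta)$ and $\psi(t,\ii\theta)$ are linear in $\theta\in N$. By \eqref{eq:flow}, $\psi(t,\ii\theta)=\ii\e^{tT}\theta$ for a linear map $T$ on $N$, and $(T\theta)_J=\beta_{JJ}^\top\theta_J$.

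Let $N_+$ be the spectral subspace of $T$ for the eigenvalues with nonnegative real part. By \eqref{eq:NJ}, the map $\theta\mapsto\theta_J$ sends $N_+$ onto $W_-^\perp$. It is also injective on $N_+$. Indeed, if $\theta_J=0$, then $\e^{tT}\theta\to0$ by Proposition \ref{prop:psi} applied to $Y$. Hence there is a linear map $A:\R^m\to W_+$ with
\[
N_+=\{\theta(w):w\in W_-^\perp\},\qquad\theta(w)=(-A^\top w,w),
\]
and $\e^{tT}\theta(w)=\theta(\e^{t\beta_{JJ}^\top}w)$. By linearity there is also $g\in W_+$ with $F(\ii\theta(w))=\ii\ip{w}{g}$ for all $w\in W_-^\perp$.

Put $U_t=\Pi_+Z_t-AY_t$, so that $\ip{w}{U_t}=\ip{\theta(w)}{X_t}$ for $w\in W_-^\perp$. Formula \eqref{eq:affine} now shows that, under every $\Pp_x$,
\[
U_t=\e^{t\beta_{JJ}}U_0+\int_0^t\e^{s\beta_{JJ}}g\,\dd s,\qquad\text{that is,}\qquad\dot U=\beta_{JJ}U+g.
\]
If $g\notin\beta_{JJ}W_+$, some linear functional of $U$ would move at a constant nonzero speed, contradicting stationarity. So there is $z^*\in W_+$ with $\beta_{JJ}z^*+g=0$, and the section $L=\{x\in D:\Pi_+z=Ay+z^*\}$ is invariant.

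Finally, the range of $\Pi_-^\top$ is invariant under $\beta_{JJ}^\top$. So \eqref{eq:affine} shows that, from any starting point in $D$, the process $(Y,\Pi_-Z)$ is affine with the reduced parameters of $L$. It is stable, and the image of $\pi$ is a stationary distribution for it. By Theorem \ref{thm:main}(b), the reduced parameters satisfy \eqref{T}.
\end{proof}

\end{document}
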